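\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\too}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Interior majorization for normal operators with finite spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bownik--Jasper theorem on diagonals of self-adjoint operators with finite spectrum to normal operators whose spectrum is an arbitrary finite set $X\subset\C$. A planar form of interior majorization is necessary, and it is sufficient once it holds with a margin that depends only on $X$ and is smaller than $5|X|$. The margin can be taken to be zero exactly when $X$ lies on a line, where we recover the self-adjoint theorem. As a consequence we obtain a converse of Arveson's theorem: his index obstruction is the only obstruction above a finite threshold if and only if the differences of $X$ generate a discrete group.
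\end{abstract}

\maketitle

\section{Introduction}

The model for all results on diagonals of operators is the following theorem \cite{horn,schur}.

\begin{thm}[Schur--Horn]\label{SH}
Let $\lambda_1\ge\dots\ge\lambda_N$ and $d_1\ge\dots\ge d_N$. There is a hermitian matrix with eigenvalues $\{\lambda_i\}$ and diagonal $\{d_i\}$ if and only if $\sum_{i\le k}d_i\le\sum_{i\le k}\lambda_i$ for all $k\le N$, with equality for $k=N$.
\end{thm}

The condition holds precisely when $d=D\lambda$ for a doubly stochastic matrix $D$, and precisely when $\sum\varphi(d_i)\le\sum\varphi(\lambda_i)$ for all convex $\varphi$, see \cite{moa}. In infinite dimensions, Kadison \cite{k1,k2} described the diagonals of projections and found an integrality obstruction. Jasper \cite{jj} treated self-adjoint operators with three point spectrum. Bownik and Jasper \cite{bj} then settled the case of any finite real spectrum.

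\begin{thm}[Bownik--Jasper]\label{BJ}
Let $0=A_0<\dots<A_{n+1}=B$, and let $d_i\in[0,B]$ satisfy $\sum d_i=\sum(B-d_i)=\infty$. Put $C(\alpha)=\sum_{d_i<\alpha}d_i$ and $D(\alpha)=\sum_{d_i\ge\alpha}(B-d_i)$. Then $\{d_i\}$ is a diagonal of a self-adjoint operator with spectrum $\{A_0,\dots,A_{n+1}\}$ if and only if either $C(B/2)+D(B/2)=\infty$, or this sum is finite and there are $N_1,\dots,N_n\in\N$ and $k\in\Z$ with
\begin{gather}
C(B/2)-D(B/2)=\sum_{j=1}^nA_jN_j+kB,\label{bj1}\\
(B-A_r)C(A_r)+A_rD(A_r)\ge(B-A_r)\sum_{j\le r}A_jN_j+A_r\sum_{j>r}(B-A_j)N_j,\quad 1\le r\le n.\label{bj2}
\end{gather}
\end{thm}

The self-adjoint theory has since been carried much further. Prescribed multiplicities were handled in \cite{bj0}, and general bounded self-adjoint operators in \cite{bj1,bj2}, up to the so-called kernel problem. That problem is solved for compact operators in \cite{bj3}, and the preprint \cite{zhao} also addresses the remaining non-compact classes.

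Far less is known for normal operators. Majorization does not characterize the diagonals of $3\times3$ normal matrices \cite{ayp,wil}, and no description is available for normal matrices in general. Arveson \cite{a} considered operators whose spectrum $X$ is the vertex set of a convex polygon $P$. For diagonals with $\sum\dist(d_i,X)<\infty$ he found an index obstruction, which Loreaux \cite{lor} extended to arbitrary finite spectra. Arveson also showed that the converse of his theorem fails for three point sets. Approximate diagonals were described by Kennedy and Skoufranis \cite{ks} and by Massey and Ravichandran \cite{mr}. M\"uller and Tomilov \cite{mt} proved that a sequence in the interior of the essential numerical range is a diagonal if the sum of its distances to the boundary diverges. When this Blaschke sum converges, which is where \eqref{bj1}, \eqref{bj2} and Arveson's obstruction appear, we know of no general sufficient condition for non-collinear $X$. See \cite{lw} for a survey. The purpose of this paper is to supply such a condition.

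Hilbert spaces are complex and separable, and sequences are finite or countable. Throughout, $X\subset\C$ has $m\ge2$ points, $P=\conv X$, $V$ is the set of vertices of $P$, and $c=|V|^{-1}\sum_{v\in V}v$. The boundary $\partial P$ is the relative one, so a segment has $\partial P=V$ and no edges. For a sequence $d=\{d_i\}$ in $P$ let
\[
\beta(d)=\sum_i\dist(d_i,\partial P).
\]
Suppose that $\beta(d)<\infty$. Among the unions of $V$ with some closed edges of $P$, choose a minimal set $\Gamma$ such that $\sum\dist(d_i,\Gamma)<\infty$. Then choose $y_i\in\Gamma$ with $\sum|d_i-y_i|<\infty$. Our results hold for every such choice. If $X$ lies on a line, and also in Arveson's setting, we have $\Gamma=V$. A \emph{test function} is a convex Lipschitz function on $P$ which is affine on each edge contained in $\Gamma$.

\begin{defn}\label{maj}
Let $\beta(d)<\infty$ and $\kappa\ge0$. The sequence $d$ satisfies \emph{interior majorization by $X$ with margin $\kappa$} if there are real numbers $n_x$, $x\in X$, such that:
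\begin{enumerate}
\item[(a)] $n_x\in\N=\{1,2,\dots\}$ for $x\in X\setminus\Gamma$, and $\sum_{x\in X\cap\Gamma'}n_x\in\Z$ for each connected component $\Gamma'$ of $\Gamma$;
\item[(b)] for every test function $\varphi$,
\begin{equation}\label{ineq}
\sum_i\big(\varphi(d_i)-\varphi(y_i)\big)\le\sum_{x\in X}n_x\varphi(x)-\kappa\sum_{v\in V}\big(\varphi(v)-\varphi(c)\big).
\end{equation}
\end{enumerate}
\end{defn}

Thus the majorization must survive when $\kappa$ copies of each vertex are moved to the center $c$. For affine $\varphi$ the inequality \eqref{ineq} amounts to the trace identities
\begin{equation}\label{trace}
\sum_xn_x=0,\qquad\sum_i(d_i-y_i)=\sum_xn_xx.
\end{equation}
Our main result uses the constant
\[
\kappa(X)=\begin{cases}0&\text{if $X$ lies on a line,}\\ 8/3&\text{if $X$ consists of three non-collinear points,}\\ 5m-6&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{main}
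Let $X\subset\C$ be finite and let $d$ be a sequence in $P$. If $X$ lies on a line, assume that $\sum|d_i-v|=\infty$ for both $v\in V$.
\begin{enumerate}
\item[(i)] If $\beta(d)=\infty$, then $d$ is a diagonal of a normal operator with spectrum $X$.
\item[(ii)] Let $\beta(d)<\infty$. For $d$ to be a diagonal of a normal operator with spectrum $X$, interior majorization by $X$ is necessary with margin $0$ and sufficient with margin $\kappa(X)$.
\end{enumerate}
\end{thm}

For $X\subset\R$ this is exactly Theorem \ref{BJ}, see Remark \ref{real}, and our proof does not use that theorem. Part (i) is a special case of \cite{mt}, apart from the treatment of terms on $\partial P$. The new content is the sufficiency in (ii). It comes from Theorem \ref{engine}, which also prescribes the multiplicities of all eigenvalues and applies to matrices. For every non-collinear $X$ some positive margin is needed, see Example \ref{ex0}.

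In many cases the margin can be absorbed, and an exact characterization results. Let $K_X$ be the additive group generated by the differences of points of $X$. Let $L_\Gamma$ be the real span of the directions of the edges contained in $\Gamma$.

\begin{thm}\label{arv}
Suppose that $X$ does not lie on a line. Every diagonal $d$ with $\beta(d)<\infty$ of a normal operator with spectrum $X$ satisfies
\begin{equation}\label{index}
\sum_i(d_i-y_i)\in K_X+L_\Gamma.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $K_X$ is discrete;
\item[(ii)] there is $\beta_0<\infty$ such that every sequence $d$ in $P$ with $\beta_0\le\beta(d)<\infty$ which satisfies \eqref{index} is a diagonal of a normal operator with spectrum $X$.
\end{enumerate}
\end{thm}

For $X=V=\Gamma$, condition \eqref{index} is Arveson's. The group $K_X$ is discrete for all three point sets, for the fourth and the sixth roots of unity, and for all subsets of $\Z+i\Z$. For three points the threshold is explicit.

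\begin{thm}\label{three}
Let $X$ consist of three non-collinear points, and let $d_i\in P$ have barycentric coordinates $p_i(x)$, $x\in X$. Consider the condition
\begin{equation}\label{K}
\text{for each $x\in X$, the sequence $\{p_i(x)\}_i$ is a diagonal of a projection.}
\end{equation}
\begin{enumerate}
\item[(i)] If $\sum_i\min_xp_i(x)\ge8/3$, then $d$ is a diagonal of a normal operator with spectrum $X$ if and only if \eqref{K} holds. This is false if $8/3$ is replaced by a number less than $1$.
\item[(ii)] For every $d$, condition \eqref{K} holds if and only if $d$ with the three terms $c,c,c$ appended is a diagonal of a normal operator with spectrum $X$.
\end{enumerate}
\end{thm}

We stress what is not proved. For non-collinear $X$, Theorem \ref{main} does not decide the sequences that satisfy interior majorization with margin $0$ but not with margin $\kappa(X)$. A basis vector whose diagonal entry is a vertex of $P$ is an eigenvector, so a complete answer would contain a solution of the open problem for normal matrices. We also do not know the best margin. For three points it lies between $1$ and $8/3$, and we expect that it equals $1$.

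The proof works backwards from the desired diagonal. We push pairs of terms apart until almost all terms take finitely many values. This reduces the problem to matrices without any loss of margin. For matrices, the same operation leads to a planar subdivision of $P$, and Euler's formula bounds the number of terms that remain unresolved. The margin provides the eigenvectors needed to realize those terms.

\section{Necessity of interior majorization}

The necessity rests on Kadison's theorem \cite{k1,k2}, which we state in the following form.

\begin{thm}[Kadison]\label{Kad}
A sequence $\{a_i\}$ in $[0,1]$ is a diagonal of a projection if and only if either $\sum\min(a_i,1-a_i)=\infty$, or $\sum(a_i-\varepsilon_i)\in\Z$ for some (equivalently, every) choice of $\varepsilon_i\in\{0,1\}$ with $\sum|a_i-\varepsilon_i|<\infty$.
\end{thm}

We call this alternative \emph{Kadison's condition}. For a finite set $Y\subset\C$, let $\Delta_Y\subset\R^Y$ be the simplex of probability vectors, with vertices $\delta_y$. For $q,\psi\in\R^Y$ and $S\subset Y$ we write
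\[
b(q)=\sum_yq(y)y,\qquad q(S)=\sum_{y\in S}q(y),\qquad q\cdot\psi=\sum_yq(y)\psi(y).
\]

\begin{defn}
A sequence $p=\{p_i\}$ in $\Delta_X$ is a \emph{representation} of $b(p)=\{b(p_i)\}$. Its \emph{multiplicities} and its \emph{thickness} are
\[
N_x(p)=\sum_ip_i(x),\qquad\tau(p)=\sum_i\min_{v\in V}p_i(v).
\]
It is \emph{admissible} if $\{p_i(S)\}_i$ satisfies Kadison's condition for every $S\subset X$.
\end{defn}

The multiplicities of an admissible sequence are integers or $\infty$. Let $T=\sum_{x\in X}xP_x$ be the spectral decomposition of a normal operator, and let $\{e_i\}$ be an orthonormal basis. Then $p_i(x)=\langle P_xe_i,e_i\rangle$ is a representation of the diagonal of $T$, and $N_x(p)$ is the rank of $P_x$. It is admissible by Theorem \ref{Kad}, applied to the projections $\sum_{x\in S}P_x$.

Now fix $d$ with $\beta(d)<\infty$, together with $\Gamma$ and $\{y_i\}$. Put
\[
Y=X\cup\{c\},\qquad h=\sum_{v\in V}(\delta_v-\delta_c)\in\R^Y.
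\]
Note that $c\notin\Gamma$, $h(Y)=0$ and $b(h)=0$. We regard $\R^X$ as a subspace of $\R^Y$, so that the right side of \eqref{ineq} is $(n-\kappa h)\cdot\varphi$.

Let $\Psi$ be the space of $\psi\in\R^Y$ which are affine on $Y\cap E$ for each edge $E\subset\Gamma$. We extend each $\psi\in\Psi$ to $\Gamma$ affinely along these edges. The space $\Psi$ contains the restrictions of test functions, the indicators of points of $Y\setminus\Gamma$, and the indicators of components of $\Gamma$.

\begin{lem}\label{env}
For $\psi\in\Psi$ and $z\in P$ let $\check\psi(z)=\min\{q\cdot\psi:q\in\Delta_Y,\ b(q)=z\}$. Then $\check\psi$ is a test function, $\check\psi\le\psi$ on $Y$, and $\check\psi=\psi$ on $\Gamma$. There is a constant $C_\psi$ such that
\begin{equation}\label{lip}
|q\cdot\psi-\psi(y)|\le C_\psi|b(q)-y|\qquad\text{for }q\in\Delta_Y,\ y\in\Gamma.
\end{equation}
\end{lem}

\begin{proof}
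The function $\check\psi$ is the lower convex envelope of $\psi|_Y$. So it is a maximum of finitely many affine functions and $\check\psi\le\psi$ on $Y$. If $b(q)=y\in\Gamma$, then $q$ is carried by the smallest face of $P$ containing $y$. This face is a vertex or an edge in $\Gamma$, whence $q\cdot\psi=\psi(y)$. Thus $\check\psi=\psi$ on $\Gamma$. Finally, with $\chi=-\psi$ we have $\check\psi(b(q))\le q\cdot\psi\le-\check\chi(b(q))$. Both $\check\psi$ and $-\check\chi$ are Lipschitz and equal $\psi$ on $\Gamma$, which gives \eqref{lip}.
\end{proof}

By \eqref{lip}, every sequence $q$ in $\Delta_Y$ with $b(q)=d$ defines a linear functional
\[
\Phi_q(\psi)=\sum_i\big(q_i\cdot\psi-\psi(y_i)\big),\qquad\psi\in\Psi.
\]
The series converges absolutely, and uniformly in $q$. We say that $n\in\R^Y$ \emph{represents} $\Phi_q$ if $\Phi_q(\psi)=n\cdot\psi$ on $\Psi$. Such a vector always exists. Testing on indicators gives
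\begin{equation}\label{ind}
n_x=\sum_iq_i(x)\quad(x\in Y\setminus\Gamma),\qquad n(Y\cap\Gamma')=\sum_i\big(q_i(Y\cap\Gamma')-\mathbf 1_{\Gamma'}(y_i)\big)
\end{equation}
for each component $\Gamma'$. In particular, $n\in\R^X$ if $q$ lies in $\Delta_X$.

\begin{thm}\label{nec}
Let $p$ be a representation of $d$, let $n$ represent $\Phi_p$, and let $0\le\kappa\le\tau(p)$ be finite. Then \eqref{ineq} holds. If $p$ is admissible and all $N_x(p)\ge1$, then $d$ satisfies interior majorization with margin $\kappa$.
\end{thm}

\begin{proof}
Choose $0\le w_i\le\min_{v\in V}p_i(v)$ with $\sum w_i=\kappa$. Then $p_i-w_ih$ belongs to $\Delta_Y$ and has barycenter $d_i$. For a test function $\varphi$, Jensen's inequality gives $\varphi(d_i)\le(p_i-w_ih)\cdot\varphi$. Subtracting $\varphi(y_i)$ and summing yields \eqref{ineq}. If $p$ is admissible, then the absolutely convergent sums in \eqref{ind} are integers. Since $n_x=N_x(p)\ge1$ for $x\in X\setminus\Gamma$, Definition \ref{maj}(a) holds.
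\end{proof}

Taking $\kappa=0$ proves the necessity in Theorem \ref{main}(ii).

\begin{remark}\label{real}
Let $X=\{A_0,\dots,A_{n+1}\}$ be as in Theorem \ref{BJ}. Then $\beta(d)=C(B/2)+D(B/2)$. Take $y_i=0$ if $d_i<B/2$ and $y_i=B$ otherwise. With $N_j=n_{A_j}$ and $k=n_B$, the identities \eqref{trace} determine $n_0$ and give \eqref{bj1}. For $\kappa=0$ and $\varphi_r(t)=-\min\{(B-A_r)t,A_r(B-t)\}$, the inequality \eqref{ineq} is \eqref{bj2}. Any convex $\varphi$ lies below its piecewise affine interpolant at the points of $X$. That interpolant is an affine function plus a nonnegative combination of the $\varphi_r$. Hence interior majorization with margin $0$ is equivalent to \eqref{bj1} and \eqref{bj2}.
\end{remark}

\section{Diagonal-to-diagonal results}

For complex sequences we write $\lambda\too d$ if every bounded operator with diagonal $\lambda$ also has diagonal $d$. The order of terms is immaterial. The relation is transitive. By passing to compressions, we see that it is preserved by finite or countable concatenation, denoted by $\oplus$. We write $a^\infty$ for the infinite constant sequence, and we call $\langle Te,e\rangle$ the \emph{value} of a unit vector $e$. This point of view comes from Bownik, Jasper and Siudeja \cite{bjs}. Infinite products of two-dimensional rotations were used for positive compact operators by Kaftal and Weiss \cite{kw}.

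We shall use Parker's theorem \cite{par}: every $N\times N$ complex matrix $T$ has the constant diagonal $\tr T/N$ in some orthonormal basis. It follows by induction from the convexity of the numerical range. The next lemma is the usual proof of that convexity, with control of the angle as in the self-adjoint case \cite{bjs}.

\begin{lem}\label{rot}
Let $e,f$ be orthonormal vectors with values $a,r$, and let $t\in[0,1]$. The plane they span has an orthonormal basis $e',f'$ with values $ta+(1-t)r$ and $(1-t)a+tr$. We may require either $|\langle e',e\rangle|^2\ge t$ or $|\langle e',e\rangle|^2\le t$, at our choice.
\end{lem}

\begin{proof}
If $a=r$, take $e'=e$ or $e'=f$. Otherwise an affine change of $T$ gives $a=1$ and $r=0$. For $|\omega|=1$ the vector $\sqrt s\,e+\sqrt{1-s}\,\omega f$ has value
\[
g(s)=s+\sqrt{s(1-s)}\,\gamma(\omega),\qquad\gamma(\omega)=\langle T\omega f,e\rangle+\langle Te,\omega f\rangle.
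\]
Since $\gamma$ is continuous and odd, we can make $\gamma(\omega)$ real, with either sign. If $\gamma(\omega)\le0$, then $g(s)=t$ for some $s\in[t,1]$. If $\gamma(\omega)\ge0$, then $g(s)=t$ for some $s\in[0,t]$. This gives $e'$, and the trace determines the value of $f'$.
\end{proof}

\begin{lem}\label{chain}
Let $\{a_n\}$, $\{r_n\}$, $\{d_n\}$, $n\in\N$, be bounded sequences with $d_1=a_1$. Suppose that for some $t_n\in[0,1]$,
\begin{equation}\label{rec}
a_n=t_na_{n+1}+(1-t_n)r_n,\qquad d_{n+1}=(1-t_n)a_{n+1}+t_nr_n.
\end{equation}
\begin{enumerate}
\item[(i)] If $\sum(1-t_n)=\infty$, then $\{r_n\}\too\{d_n\}$.
\item[(ii)] If $\sum(1-t_n)<\infty$, then $a_\infty=\lim a_n$ exists and $\{r_n\}\oplus(a_\infty)\too\{d_n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii) the limit exists because $a_n-a_{n+1}=(1-t_n)(r_n-a_{n+1})$. Take an orthonormal basis consisting of vectors $f_n$ with values $r_n$ and, in case (ii), one more vector $f_\infty$ with value $a_\infty$.

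Fix $M$. Put $g_M=f_M$ in case (i) and $g_M=f_\infty$ in case (ii). For $n=M-1,\dots,1$, apply Lemma \ref{rot} with $t=t_n$ to the pair $g_{n+1},f_n$, and call the new pair $g_n,e_{n+1}$. We require $|\langle g_n,g_{n+1}\rangle|^2\le t_n$ in case (i), and $|\langle g_n,g_{n+1}\rangle|^2\ge t_n$ in case (ii). Finally put $e_1=g_1$. The vectors $e_1,\dots,e_M$ are orthonormal, and
\begin{equation}\label{span}
\spn\{e_1,\dots,e_k\}=\spn\{f_1,\dots,f_{k-1},g_k\},\qquad k\le M.
\end{equation}
By \eqref{rec},
\[
\langle Tg_n,g_n\rangle-a_n=t_n\cdots t_{M-1}\big(\langle Tg_M,g_M\rangle-a_M\big),
\]
which tends to $0$ as $M\to\infty$ in both cases. Hence the value of $e_n$ tends to $d_n$.

Let $n<k\le M$. The component of $g_n$ orthogonal to $f_n,\dots,f_{k-1}$ is a multiple of $g_k$. In case (i) its squared norm is at most $t_n\cdots t_{k-1}$, which tends to $0$ as $k\to\infty$. In case (ii),
\begin{equation}\label{tail}
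|\langle g_k,f_\infty\rangle|^2\ge\prod_{j\ge k}t_j\longrightarrow1\qquad(k\to\infty).
\end{equation}
In either case, for fixed $n$, the vectors $g_n$ are arbitrarily close to a finite dimensional subspace, uniformly in $M$. So they form a relatively compact set, and so do the vectors $e_{n+1}\in\spn\{g_{n+1},f_n\}$.

Along a subsequence of $M$, every $e_n$ therefore converges in norm. The limits, again called $e_n$, are orthonormal and have values $d_n$. By \eqref{span} they satisfy $\sum_{j\le n+1}|\langle f_n,e_j\rangle|^2=1$. In case (ii), \eqref{span} and \eqref{tail} also give $\sum_{j\le k}|\langle f_\infty,e_j\rangle|^2\ge\prod_{j\ge k}t_j$ for all $k$. Hence $\{e_n\}$ is complete.
\end{proof}

\begin{lem}\label{absorb}
For $a,\eta\in\C$ and $s\in[0,1]$ we have $(a+s\eta)\oplus(a-\eta)^\infty\oplus(a+\eta)^\infty\too a^\infty$.
\end{lem}

\begin{proof}
Apply Lemma \ref{chain}(i) with $d_n=a$ and
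\[
(a_n,r_n,t_n)=\begin{cases}(a,\ a+s\eta,\ 1/2)&n=1,\\ \big(a-s\eta,\ a-\eta,\ (1-s)/(2-s)\big)&n\text{ even},\\ \big(a+(1-s)\eta,\ a+\eta,\ s/(1+s)\big)&n\ge3\text{ odd}.\end{cases}
\]
The relations \eqref{rec} hold, and all $t_n\le1/2$.
\end{proof}

Let $F$ be a convex polytope of positive dimension. Let $a\in F$, and let $q$ lie in the relative interior of $F$. Choose a line through $a$ and $q$ in the affine hull of $F$. On it take the longest segment contained in $F$ with midpoint $(a+q)/2$. Name its endpoints $r$ and $a'$, so that $r$ is on the relative boundary of $F$. Then
\[
a=ta'+(1-t)r,\qquad q=(1-t)a'+tr
\]
for some $t\in[0,1]$. We say that $(r,a')$ is obtained by \emph{spreading} $(a,q)$ in $F$. Spreading preserves the sum of the pair, and by Lemma \ref{rot} we have $(b(r),b(a'))\too(b(a),b(q))$ for every affine map $b$ into $\C$.

\begin{lem}\label{sweep}
Let $Q\subset\Delta_X$ be a simplex and let $q$ be a sequence in $Q$. There is a sequence $q'$ in $Q$, all but finitely many of whose terms are vertices of $Q$, such that $b(q')\too b(q)$ and $\sum_j\ell(q_j')=\sum_i\ell(q_i)$ for every affine function $\ell\ge0$ on $Q$.
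\end{lem}

\begin{proof}
We treat the faces of $Q$ of positive dimension in order of decreasing dimension. Suppose that the relative interior of a face $F$ contains infinitely many terms $q_1,q_2,\dots$. It suffices to replace them by a sequence in $F$ with at most one term in the relative interior, keeping the last two properties.

Put $a_1=q_1$, and obtain $(r_n,a_{n+1})$ by spreading $(a_n,q_{n+1})$ in $F$, with parameter $t_n$. The new sequence is $\{r_n\}$ if $\sum(1-t_n)=\infty$. Otherwise $a_n$ converges to some $a_\infty\in F$, and the new sequence is $\{r_n\}\oplus(a_\infty)$. Lemma \ref{chain} gives the relation $\too$. Moreover,
\[
\sum_{n\le M}\ell(q_n)=\sum_{n<M}\ell(r_n)+\ell(a_M).
\]
This proves the equality of sums in the second case, and in the first case when $\sum\ell(r_n)=\infty$. If $\sum(1-t_n)=\infty$ and $\sum\ell(r_n)<\infty$, then iterating $a_n=t_na_{n+1}+(1-t_n)r_n$ gives $\ell(a_M)\le\sum_{n\ge M}\ell(r_n)\to0$, and the equality holds again.
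\end{proof}

\section{Sufficiency for matrices}

A finite sequence in $\Delta_X$ is admissible exactly when its multiplicities are integers. We begin with three point spectrum, where $b$ identifies $\Delta_X$ with $P$.

\begin{lem}\label{ccc}
Let $X$ consist of three non-collinear points, and let $p$ be a finite sequence in $\Delta_X$ with integer multiplicities $N_x$. Then $b(p)\oplus(c,c,c)$ is a diagonal of the normal matrix $T$ having each $x\in X$ as an eigenvalue of multiplicity $N_x+1$.
\end{lem}

\begin{proof}
By spreading pairs in the faces of $P$ finitely many times, we may assume that each open edge contains at most one term, and that so does the interior. Terms equal to vertices can be split off together with eigenvectors, so we assume there are none. It suffices to find orthonormal vectors with values $b(p_i)$. Indeed, the compression of $T$ to their orthogonal complement then has dimension $3$ and trace $3c$, and Parker's theorem applies.

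For a term $z$ on the open edge from $x$ to $y$, take one eigenvector for $x$ and one for $y$. Rotate them into vectors with values $z$ and $x+y-z$. An eigenvalue $x$ is needed at most twice, and if it is needed at all then $N_x+1\ge2$. So there are enough eigenvectors. If there is no interior term, we are done.

Let $w\in\Delta_X$ be the interior term. Then all $N_x\ge1$. The orthogonal complement of the vectors realizing the edge terms has an orthonormal basis formed by the unused eigenvectors and the vectors with values $x+y-z$. Let $R$ be the list of their values, in barycentric coordinates. Its sum is $w+(1,1,1)$. By convexity of the numerical range, it remains to show that $w\in\conv R$.

Suppose that a vertex $x$ is missing from $R$. Then $N_x=1$, and $R$ has one point on each of the two open edges at $x$. Their $x$-coordinates $\alpha,\alpha'\in(0,1)$ satisfy $\alpha+\alpha'=1+w(x)$, so $w(x)<\min(\alpha,\alpha')$. Hence $w$ is not in the triangle spanned by $x$ and these two points. Since $\conv R$ is obtained from the whole triangle by cutting off these corners at the missing vertices, $w\in\conv R$.
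\end{proof}

\begin{thm}\label{fin}
Let $p=\{p_i\}_{i\in I}$ be a finite sequence in $\Delta_X$ with integer multiplicities $N_x$ and $\tau(p)\ge\kappa(X)$. Then $d=b(p)$ is a diagonal of the normal matrix $T$ having each $x\in X$ with multiplicity $N_x$.
\end{thm}

\begin{proof}
\textbf{Case 1:} $X$ lies on a line. After an affine change, $X\subset\R$. If $\{\lambda_j\}$ lists the eigenvalues, then $D_{ij}=p_i(\lambda_j)/N_{\lambda_j}$ is doubly stochastic and $d=D\lambda$. Theorem \ref{SH} applies.

\textbf{Case 2:} $X$ consists of three non-collinear points. Cut $P$ into three triangles by joining $c$ to the vertices. The least barycentric coordinate is affine on each closed cell of this subdivision, so spreading within a cell preserves $\tau$. After finitely many spreadings, each relatively open cell of positive dimension contains at most one term. Six of these cells lie in the interior of $P$, and on them the least coordinate is smaller than $1/3$. If $k$ terms equal $c$, we get $8/3\le\tau(p)<2+k/3$, so $k\ge3$. Set aside three copies of $c$ and apply Lemma \ref{ccc} to the other terms.

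\textbf{Case 3:} the remaining sets $X$. Let $\kappa=5m-6$, and let $Y$ and $h$ be as in Section 2. Put $M=\sum_ip_i-\kappa h\in\R^Y$, and define the polytopes
\[
\Pi=\Big\{q\in(\Delta_Y)^I:\sum_iq_i=M\Big\},\qquad\mathcal M=b(\Pi)\subset\C^I.
\]
Choose $0\le w_i\le\min_{v\in V}p_i(v)$ with $\sum w_i=\kappa$. Then $\{p_i-w_ih\}\in\Pi$, so $d\in\mathcal M$. Among all $z\in\mathcal M$ with $z\too d$, choose one lying in a face $G$ of $\mathcal M$ of the least possible dimension. Then $z$ is in the relative interior of $G$. It suffices to show that $z$ is a diagonal of $T$.

Choose $u\in\C^I$ such that $G$ is the set of maximizers on $\mathcal M$ of $\zeta\mapsto\sum\operatorname{Re}(\bar u_i\zeta_i)$. Consider the corresponding linear program on $\Pi$. By the Goldman--Tucker theorem \cite[Section 7.9]{sch}, it has a strictly complementary pair of optimal primal and dual solutions. That is, there are real numbers $\alpha_i$ and $\psi(y)$ with
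\[
\operatorname{Re}(\bar u_iy)\le\alpha_i+\psi(y),\qquad i\in I,\ y\in Y,
\]
which have the following property. Let $S_i$ be the set of $y$ for which equality holds. Then $q\in\Pi$ is optimal if and only if $\operatorname{supp}q_i\subset S_i$ for all $i$, and some optimal $q$ has $\operatorname{supp}q_i=S_i$ for all $i$. The map $b$ takes the set of optimal $q$ onto $G$, and its relative interior onto the relative interior of $G$. Thus $z=b(q)$ for some $q\in\Pi$ with $\operatorname{supp}q_i=S_i$ for all $i$.

We claim that the sets $S_i$ with $|S_i|\ge2$ are pairwise distinct. Suppose that $S_i=S_j$ is such a set and $i\ne j$. If $z_i\ne z_j$, let $\theta=q_i-q_j$. Otherwise let $\theta=\delta_y-\delta_{y'}$ for distinct $y,y'\in S_i$. In both cases $b(\theta)\neq0$. Let $z(s)$ be $z$ with $z_i,z_j$ replaced by $z_i+sb(\theta)$ and $z_j-sb(\theta)$. Replacing $q_i,q_j$ by $q_i+s\theta$ and $q_j-s\theta$ shows that $z(s)\in G$ for small $|s|$. For the largest $s>0$ with $z(s)\in G$, the point $z(s)$ lies in a proper face of $G$. But $z(s)\too z$ by Lemma \ref{rot}. This contradicts the choice of $G$ and proves the claim.

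The set $S_i$ consists of the maximizers of $\operatorname{Re}(\bar u_iy)-\psi(y)$ on $Y$. Equivalently, it consists of those $y$ for which $(y,\psi(y))$ lies on a certain lower face of the polytope $\conv\{(y,\psi(y)):y\in Y\}\subset\C\times\R$. The lower faces project bijectively onto the cells of a polygonal subdivision of $P$ whose vertices belong to $Y$, see \cite[Chapter 5]{zie}. By Euler's formula, a subdivision with at most $m+1$ vertices has at most $3(m+1)-6$ edges and at most $2(m+1)-5$ two-dimensional cells. Distinct sets $S_i$ give distinct cells. Hence $|S_i|\ge2$ for at most $5m-6=\kappa$ indices $i$.

We now choose the basis. For $x\in X\setminus\{c\}$ there are at most $M(x)$ indices with $S_i=\{x\}$. Here $M(x)=N_x-\kappa$ if $x\in V$, and $M(x)=N_x$ otherwise. Assign orthonormal eigenvectors to these indices. At least $\kappa$ eigenvectors remain for each $v\in V$. For each index with $|S_i|\ge2$, take one unused eigenvector for every $v\in V$. Since $z_i\in\conv V$, their span contains a unit vector with value $z_i$.

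The vectors chosen so far are orthonormal, and all remaining indices have $z_i=c$. Since $\sum z_i=b(M)=\tr T$, the compression of $T$ to the orthogonal complement has normalized trace $c$. Parker's theorem completes the basis.
\end{proof}

\section{Sufficiency of interior majorization}

The following reduction to finite sequences loses no thickness.

\begin{prop}\label{transfer}
Let $p$ be an admissible sequence in $\Delta_X$, and let $0\le\kappa\le\tau(p)$ be finite. Put $X_\infty=\{x:N_x(p)=\infty\}$. There is a finite sequence $p'$ in $\Delta_X$ with integer multiplicities such that $\tau(p')\ge\kappa$, $N_x(p')=N_x(p)$ for $x\notin X_\infty$, and
\begin{equation}\label{red}
b(p')\oplus\bigoplus_{x\in X_\infty}x^\infty\too b(p).
\end{equation}
\end{prop}

\begin{proof}
For nonempty $F\subset X$ let $u_F$ be the uniform probability vector on $F$.

\textbf{Step 1:} we may assume that all but finitely many terms have the form $u_F$. Each ordering $x_1,\dots,x_m$ of $X$ defines a simplex
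\[
Q=\{q\in\Delta_X:q(x_1)\ge\dots\ge q(x_m)\}
\]
with vertices $u_{\{x_1,\dots,x_k\}}$. Distribute the terms of $p$ among these simplices and apply Lemma \ref{sweep} in each. The functions $q(x)$ and $\min_{v\in V}q(v)$ are affine and nonnegative on $Q$. So the multiplicities and the thickness do not change.

To check admissibility, fix $S\subset X$. Let $\varepsilon_Q=1$ if $x_1\in S$, and $\varepsilon_Q=0$ otherwise. The affine function $q(S)-\varepsilon_Q$ has constant sign on $Q$, so its sum over the terms assigned to $Q$ does not change. Since $q(x_1)\ge1/m$, we have
\[
m^{-1}|q(S)-\varepsilon_Q|\le\min(q(S),1-q(S))\le|q(S)-\varepsilon_Q|,\qquad q\in Q.
\]
Hence Kadison's condition for $S$ is preserved.

\textbf{Step 2:} construction of $p'$. Let $\mathcal F$ be the family of those $F$ for which $u_F$ occurs infinitely often. Its union is $X_\infty$. Choose a finite set $J$ of indices, containing every $i$ with $p_i\notin\{u_F:F\in\mathcal F\}$, such that $\{p_i\}_{i\in J}$ has thickness at least $\kappa$. This is possible because $u_F$ contributes $1/|F|$ to the thickness if $V\subset F$, and nothing otherwise.

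Join $x,y\in X$ when they belong to a common $F\in\mathcal F$. If $S$ is a component of this graph, then $p_i(S)\in\{0,1\}$ for $i\notin J$. By admissibility, $\sum_{i\in J}p_i(S)\in\Z$. The vectors $\delta_x-\delta_y$, for joined $x$ and $y$, span the space of vectors with zero sum on each component. Consequently there are finitely many quadruples $(F,x,y,s)$, with $x\ne y$ in $F\in\mathcal F$ and $s\in[0,1]$, such that
\[
\sum_{i\in J}p_i+\sum_{(F,x,y,s)}s(\delta_x-\delta_y)\in\Z^X.
\]
For each quadruple, append to $\{p_i\}_{i\in J}$ exactly $|F|$ copies of $u_F+s(\delta_x-\delta_y)/|F|\in\Delta_X$. The resulting sequence $p'$ has the required multiplicities and thickness.

\textbf{Step 3:} proof of \eqref{red}. For a quadruple $(F,x,y,s)$ put $a=b(u_F)$ and $\eta=(x-y)/|F|$. The corresponding appended terms of $b(p')$ equal $a+s\eta$. Each of $a+\eta$ and $a-\eta$ is the mean of a list of $|F|$ points of $F$.

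Split $\bigoplus_{x\in X_\infty}x^\infty$ into finite blocks and apply Parker's theorem in each block. In this way we convert it into infinitely many copies of $b(u_F)$ for each $F\in\mathcal F$, together with infinitely many copies of $a+\eta$ and $a-\eta$ for each appended term. By Lemma \ref{absorb}, an appended term and its copies of $a\pm\eta$ can be converted into $a^\infty$. What remains is $\{b(p_i)\}_{i\in J}\oplus\bigoplus_{F\in\mathcal F}b(u_F)^\infty$, which is $b(p)$.
\end{proof}

This yields the version of our result with prescribed multiplicities.

\begin{thm}\label{engine}
Let $T$ be a normal operator with spectrum contained in $X$. Every diagonal of $T$ has an admissible representation $p$ with $N_x(p)=\dim\ker(T-x)$ for all $x\in X$. Conversely, if $d$ has such a representation with $\tau(p)\ge\kappa(X)$, then $d$ is a diagonal of $T$.
\end{thm}

\begin{proof}
The first assertion was noted in Section 2. For the second, apply Proposition \ref{transfer} with $\kappa=\kappa(X)$. By Theorem \ref{fin}, $b(p')$ is a diagonal of a normal matrix $T'$ with multiplicities $N_x(p')$. The operator $T$ is unitarily equivalent to the direct sum of $T'$ and infinite dimensional scalar operators $x\mathbf I$, $x\in X_\infty$. So the left side of \eqref{red} is a diagonal of $T$, and hence so is $d$.
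\end{proof}

It remains to construct admissible representations.

\begin{lem}\label{thick}
There is $\gamma=\gamma(X)>0$ such that every $z\in P$ equals $b(q)$ for some $q\in\Delta_X$ with $\min_{x\in X}q(x)\ge\gamma\dist(z,\partial P)$.
\end{lem}

\begin{proof}
Let $c'$ be the mean of $X$, and let $s=\dist(z,\partial P)/(2\operatorname{diam}P)\le1/2$. The point $z'=z+s(z-c')/(1-s)$ is within $\dist(z,\partial P)$ of $z$, so $z'\in P$. Since $z=(1-s)z'+sc'$, we can take all $q(x)\ge s/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), choose each $p_i$ by Lemma \ref{thick}. Then $\tau(p)=\infty$, all $N_x(p)=\infty$, and $\sum\min(p_i(S),1-p_i(S))=\infty$ whenever $\emptyset\ne S\ne X$. So $p$ is admissible and Theorem \ref{engine} applies.

The necessity in (ii) was proved in Section 2. For the sufficiency, let $n$ be as in Definition \ref{maj} with $\kappa=\kappa(X)$, and put $\tilde n=n-\kappa h$. The argument begins with the duality between convex functions and stochastic matrices that is familiar from multivariate majorization \cite{moa,mr}.

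The sequences $q$ in $\Delta_Y$ with $b(q)=d$ form a compact convex set in the product topology. The map $q\mapsto\Phi_q\in\Psi^*$ is affine and continuous, so its range is compact and convex. Let $\psi\in\Psi$. By \eqref{ineq} for the test function $\check\psi$,
\[
\min_q\Phi_q(\psi)=\sum_i\big(\check\psi(d_i)-\check\psi(y_i)\big)\le\tilde n\cdot\check\psi\le\tilde n\cdot\psi.
\]
The last step uses Lemma \ref{env} and the fact that $\tilde n\ge0$ on $Y\setminus\Gamma$. By the separation theorem, $\tilde n$ represents $\Phi_q$ for some $q$.

Next we adjust $q$ along each edge $E\subset\Gamma$. Let $I_E=\{i:y_i\in E\setminus V\}$. The minimality of $\Gamma$ gives $\sum_{i\in I_E}\dist(y_i,V)=\infty$. For $i\in I_E$ let $\mu_i=q_i(Y\cap E)$. Take an affine function $\ell$ that vanishes on $E$ and is at least $1$ on $Y\setminus E$. Then $1-\mu_i\le\ell(d_i)=\ell(d_i)-\ell(y_i)$, which is summable over $I_E$.

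When $\mu_i>0$, let $z_i\in E$ be the barycenter of the normalized restriction of $q_i$ to $E$. Then $|z_i-d_i|\le(1-\mu_i)\operatorname{diam}P$, and therefore $\sum_{i\in I_E}\mu_i\dist(z_i,V)=\infty$. Using Lemma \ref{thick} for the set $X\cap E$, replace this restriction by a vector with the same mass and barycenter whose entries are all at least $\gamma(X\cap E)\mu_i\dist(z_i,V)$. This changes neither $b(q)$ nor $\Phi_q$. The sets $I_E$ are disjoint, so we can arrange that
\begin{equation}\label{div}
\sum_i\min_{x\in X\cap E}q_i(x)=\infty\qquad\text{for every edge }E\subset\Gamma.
\end{equation}

By \eqref{ind}, $\sum_iq_i(c)=\tilde n_c\ge\kappa|V|$, with equality if $c\notin X$. Choose $0\le w_i\le q_i(c)/|V|$ with $\sum w_i=\kappa$, and put $p_i=q_i+w_ih$. Then $p$ is a representation of $d$ in $\Delta_X$, we have $\tau(p)\ge\kappa$, and $n$ represents $\Phi_p$. Also \eqref{div} holds for $p$.

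Let $S\subset X$. If $S$ contains some but not all points of $X\cap E$ for an edge $E\subset\Gamma$, then $\sum\min(p_i(S),1-p_i(S))=\infty$ by \eqref{div}. Otherwise $\mathbf 1_S$ belongs to $\Psi$, and its extension is constantly $0$ or $1$ on each component of $\Gamma$. Then
\[
\sum_i\big(p_i(S)-\mathbf 1_S(y_i)\big)=\sum_{x\in S}n_x\in\Z,
\]
with absolute convergence. So $p$ is admissible. By Theorem \ref{engine}, $d$ is a diagonal of a normal operator with multiplicities $N_x(p)$.

Finally, all these multiplicities are positive. If $x\notin\Gamma$, then $N_x(p)=n_x\ge1$. If $x$ is on an edge in $\Gamma$, use \eqref{div}. If $x\in V$ and $X$ is not collinear, then $N_x(p)\ge\kappa>0$. If $x\in V$ and $X$ is collinear, our hypothesis forces $y_i=x$ for infinitely many $i$, and $N_x(p)=\infty$ by \eqref{ind}. Hence the spectrum equals $X$.
\end{proof}

\section{The converse of Arveson's theorem}

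\begin{proof}[Proof of Theorem \ref{arv}]
Let $\mathcal Z\subset\R^X$ be the span of the vectors $\delta_x-\delta_y$, where $x,y$ lie on a common edge in $\Gamma$. Then $b(\mathcal Z)=L_\Gamma$. The set $\Z^X+\mathcal Z$ consists of the vectors that are integral off $\Gamma$ and have an integer sum on each component of $\Gamma$. Thus Definition \ref{maj}(a) and \eqref{trace} imply \eqref{index}, which is therefore necessary.

(i)$\Rightarrow$(ii). The space $\mathcal R=\{r\in\R^X:r(X)=0,\ b(r)=0\}$ has dimension $m-3$. The map $b$ takes the group $\{k\in\Z^X:k(X)=0\}$, of rank $m-1$, onto $K_X$, which has rank $2$. Its kernel $\mathcal R\cap\Z^X$ has rank $m-3$ and so spans $\mathcal R$. Hence there is $\rho=\rho(X)$ such that every point of $\mathcal R$ is within $\rho$ of $\mathcal R\cap\Z^X$ in the supremum norm. Put $\beta_0=(\rho+\kappa(X))/\gamma$, with $\gamma$ from Lemma \ref{thick}.

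Let $\beta_0\le\beta(d)<\infty$, and assume \eqref{index}. Choose a representation $p$ with $p_i(x)\ge w_i=\gamma\dist(d_i,\partial P)$ for all $x$. Let $W=\sum w_i\ge\rho+\kappa(X)$, and let $n$ represent $\Phi_p$. Then $n$ satisfies \eqref{trace}. By \eqref{index} there is $n'\in\Z^X+\mathcal Z$ with $r=n'-n\in\mathcal R$. After adding an element of $\mathcal R\cap\Z^X$ to $n'$, we have $\|r\|_\infty\le\rho$.

Now $p_i'=p_i+w_ir/W$ is another representation of $d$, the vector $n'$ represents $\Phi_{p'}$, and
\[
\sum_i\min_{x\in X}p_i'(x)\ge W-\rho\ge\kappa(X).
\]
For $x\notin\Gamma$ the integer $n_x'=N_x(p')$ is positive, so $n'$ satisfies Definition \ref{maj}(a). By Theorem \ref{nec} it satisfies \eqref{ineq} with $\kappa=\kappa(X)$. Theorem \ref{main} shows that $d$ is a diagonal.

(ii)$\Rightarrow$(i). Suppose that $K_X$ is not discrete, and fix $N\in\N$. There are infinitely many $\lambda\in K_X$ with $c+\lambda\in P$. For each of them let $d$ consist of $c+\lambda$, then $N|V|-1$ copies of $c$, and then every vertex infinitely often. These sequences satisfy \eqref{index}, and $\beta(d)\ge(N|V|-1)\dist(c,\partial P)$.

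If such a $d$ is a diagonal, then the basis vectors whose values are vertices are eigenvectors. So the first $N|V|$ terms form a diagonal of a normal matrix with spectrum in $X$. Its trace $N|V|c+\lambda$ can take only finitely many values. Thus some of these sequences are not diagonals. Since $N$ is arbitrary, (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The barycentric coordinates form the only representation $p$ of $d$. Kadison's condition is unchanged by passing from $a_i$ to $1-a_i$, so \eqref{K} says that $p$ is admissible. The equivalence in (i) is then Theorem \ref{engine}. The lower bound is Example \ref{ex1} below.

For (ii), appending $c,c,c$ adds $1$ to the sum of each coordinate and does not affect \eqref{K}. This gives one direction. For the other, apply Proposition \ref{transfer} with $\kappa=0$, and then apply Lemma \ref{ccc} to $p'$.
\end{proof}

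We conclude with two examples showing that the margin cannot be dispensed with. Both use the following observation. Let a vertex $v$ be an eigenvalue of multiplicity at most one. Let $e,e'$ be unit vectors whose values lie on the two different edges at $v$, and suppose that $P_ve\ne0\ne P_ve'$. The spectral measures of $e$ and $e'$ are carried by those edges, so
\begin{equation}\label{obs}
\langle e,e'\rangle=\langle P_ve,P_ve'\rangle\ne0.
\end{equation}

\begin{ex}\label{ex0}
Let $X$ be any non-collinear finite set, and list $X\cap\partial P$ in cyclic order. Let $d$ consist of the midpoints of consecutive points of this list, each point of $X\setminus\partial P$ once, and each vertex infinitely often. For a triangle this is Arveson's example \cite{a}. In the obvious representation, the first $m$ terms give each point of $X$ total weight $1$. By Theorem \ref{nec}, $d$ satisfies interior majorization with margin $0$.

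Suppose that $d$ is a diagonal of a normal operator with spectrum $X$. Removing the eigenvectors that correspond to the vertex terms leaves an $m\times m$ normal matrix. It has every point of $X\setminus V$ as an eigenvalue, so some vertex $v$ has multiplicity at most one. The two midpoints adjacent to $v$ cannot be represented without using $v$. Their basis vectors contradict \eqref{obs}.
\end{ex}

\begin{ex}\label{ex1}
Let $X=\{x_1,x_2,x_3\}$ be non-collinear and let $0<\varepsilon<1/2$. Let $d$ consist of the five points with barycentric coordinates
\[
(\varepsilon,1-\varepsilon,0),\qquad(\varepsilon,0,1-\varepsilon),\qquad\text{three copies of }\Big(\frac{1-2\varepsilon}3,\frac{1+\varepsilon}3,\frac{1+\varepsilon}3\Big),
\]
followed by each vertex infinitely often. The five points sum to $(1,2,2)$, so \eqref{K} holds. The thickness is $1-2\varepsilon$, and by Theorem \ref{nec} the sequence satisfies interior majorization with this margin.

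If $d$ were a diagonal of a normal operator with spectrum $X$, then its first five terms would be a diagonal of a normal matrix in which $x_1$ has multiplicity one. The first two basis vectors would contradict \eqref{obs}. Hence no constant less than $1$ can replace $8/3$ in Theorem \ref{main} or in Theorem \ref{three}.
\end{ex}

\end{document}
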